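\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Maintaining the Persistent Homology of Time Series\\ with Two Anchors per Item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cultrera di Montesano, Edelsbrunner, Henzinger, and Ost showed how to maintain the augmented persistence diagram of a time series under insertions, deletions, changes of value, cuts, and concatenations. Each operation takes time $O(\log n+k)$, where $n$ is the number of critical items and $k$ is the number of changes to the diagram. We give a short, self-contained proof. Every critical item points to one item on its left and one on its right, and the same three-step routine repairs these pointers in all operations. We also remove the extra term that the original bound incurs when an operation creates a new pair of critical items.
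\end{abstract}

\section{Introduction}

Persistent homology records the scales at which the features of a data set appear and disappear \cite{EdHa10}. For a time series, the features are valleys and peaks, and the record is the extended persistence diagram \cite{CEH09}. Adding arrows that say which feature absorbs which gives the \emph{augmented persistence diagram}.

\smallskip
The persistence diagram of a fixed time series can be computed in linear time \cite{Gli23}. For changing data, the vineyard algorithm spends linear time per transposition in the filtration \cite{CEM06}, and logarithmic time suffices on graphs \cite{DHP23}. Cultrera di Montesano, Edelsbrunner, Henzinger, and Ost \cite{CEHO24} introduced \emph{banana trees}, which were later implemented in \cite{OCE25}, and proved three bounds. Construction takes linear time. Cutting and concatenating take time $O(\log n+k)$, where $k$ is the size of the symmetric difference between the diagrams. Adjusting a value, and hence inserting or deleting an item, takes time $O(\log n+k+k')$. Here $k$ is the change accumulated while the value moves, and $k'$ is the change in the transitive closure of the arrows caused by an anti-cancellation. Their proof has separate procedures for two kinds of interchanges, for slides, cancellations and anti-cancellations, and for three ways each of splitting and gluing a banana. We know of no other proof of these bounds.

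\smallskip
This paper proves all three bounds, in the worst case and without the term $k'$; see Theorems~\ref{thm:construct}, \ref{thm:adjust}, and \ref{thm:cut}. The simplification comes from treating the two sides of an item separately. The diagram is determined by two pointers per item, each of which depends on one side only. An update changes these pointers according to two step functions, which are easy to compute and to compare. The only result we use without proof is the existence of balanced search trees that can be split and joined.

\smallskip
Several ingredients have precedents. Looking for the lowest point on either side of a maximum is Rychlik's definition of rainflow cycles \cite{Ryc87}. Encoding a merge tree by triplets is due to Smirnov and Morozov \cite{SmMo20}. Our zigzags are the expanding sequences of Glisse \cite{Gli23}, which also appear as the memory of the Preisach model of hysteresis \cite{BrSp96}. Our lists of children are essentially the trails of \cite{CEHO24}, and the idea of letting $f$ and $-f$ guide and pay for each other's updates comes from that paper.

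\runin{Outline.}
Section~\ref{sec:background} defines the diagram and the parameter $k$. Section~\ref{sec:overview} sketches the method. Section~\ref{sec:structures} describes the data structures, and Section~\ref{sec:algorithms} gives the algorithms and proves the theorems. Section~\ref{sec:discussion} closes with an open question.

\section{Background}\label{sec:background}

\subsection{Lists and Maps.}

A \emph{list} is a sequence of $m\ge2$ \emph{items}. Item $v$ has a real \emph{value} $f(v)$, and linear interpolation extends $f$ to an interval. Values are distinct, by symbolic perturbation if necessary. The words \emph{left} and \emph{right} refer to position, while \emph{lower}, \emph{higher}, \emph{below}, and \emph{above} refer to value. An item is a \emph{maximum} if it is higher than each of its one or two neighbors, and a \emph{minimum} if it is lower than each. Maxima and minima are \emph{critical}, and $n$ is their number. A \emph{component below $\tau$} is a maximal interval of items with values less than $\tau$.

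Operations receive pointers to the items they concern. As in the dictionaries of \cite{CEHO24}, positions can be compared in constant time.

\subsection{Extended Persistent Homology.}

Let the level $\tau$ increase. A component below $\tau$ is born at each minimum, and two components merge at each interior maximum $b$. Let $a$ and $p$ be their lowest items, with $a$ higher than $p$. We call $(a,b,p)$ the \emph{triplet} of $b$. It contributes the point $(f(a),f(b))$, said to be \emph{born at $a$}, to the ordinary subdiagram. The same construction for $-f$ gives each interior minimum a triplet and yields the relative subdiagram. One more point, the essential one, pairs the global minimum with the global maximum. It counts as born at the former for $f$ and at the latter for $-f$.

\subsection{The Augmented Diagram and its Changes.}\label{sec:changes}

For each triplet $(a,b,p)$, the \emph{augmented persistence diagram} has an arrow from the point born at $a$ to the point born at $p$.

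In \cite{CEHO24}, arrows are described by the immediate nesting of the double-panel windows of \cite{BCES23}, which is the same relation. Indeed, the window of $(a,b,p)$ is $C\times[f(a),f(b)]$, where $C$ is the closure of the component of $\{f<f(b)\}$ that contains $a$. After the merge at $b$, the component containing $C$ has $p$ as its lowest item until it dies. So the next larger window is that of $p$, or the global window if $p$ is the global minimum.

\smallskip
We count changes as in \cite{CEHO24}. For cutting and concatenating, $k$ is the number of points and arrows in the symmetric difference between the diagram of the whole list and the disjoint union of the diagrams of its two parts. For adjusting, the value moves continuously from old to new, and $k$ is the \emph{accumulated change}, the total number of changes to points and arrows along the way. An inserted item starts, and a deleted item ends, at a value between those of its two neighbors, or next to that of its only neighbor.

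We use just one property of $k$: \emph{it counts every change of a triplet}. Such a change either re-pairs a point or redirects its arrow. We charge nothing to the moments at which a moving item passes the value of a neighbor.

\section{Technical Overview}\label{sec:overview}

The \emph{left anchor} of a maximum is the lowest item one meets when walking left until the first higher item. Right anchors, and anchors of minima, are defined symmetrically. The two anchors of an item form its triplet, so it suffices to maintain anchors. Each item also keeps sorted lists of the items anchored at it.

Suppose the list is modified at an item $x$. A maximum to the right of $x$ can notice this only if it is higher than everything between $x$ and itself. Its left anchor is then a step function of its value. We find the steps by following anchors away from $x$, which traces an expanding zigzag on either side. Wherever the old and new step functions differ, we move the affected items from the end of one list to the end of another. Finally, we show that each step we inspect witnesses a change in the diagram.

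\section{Data Structures}\label{sec:structures}

\subsection{Anchors.}

An item $v$ other than the first is \emph{rising} if its left neighbor is lower, and \emph{falling} otherwise. The \emph{left run} of a rising item $v$ is the component below $f(v)$ that ends at its left neighbor. The \emph{left anchor} $L(v)$ is the lowest item of this run. For a falling item, the run is the corresponding interval of higher items, and $L(v)$ is its highest item. The \emph{right run} and the \emph{right anchor} $R(v)$ are the mirror images.

We use two symmetries throughout. Negating all values exchanges rising and falling and preserves anchors. Reversing the list exchanges $L$ and $R$.

The \emph{left tree} has $L(v)$ as the parent of $v$, with the children of each item ordered from left to right. The \emph{right tree} is the mirror image.

\begin{lemma}[Order of Children]\label{lem:children}
The following holds for each item $a$ in the left tree.
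\begin{enumerate}
\item[(i)] If the right neighbor of $a$ is higher than $a$, then all children of $a$ are rising and their values increase. Otherwise, all are falling and their values decrease.
\item[(ii)] Let $v$ be a rising child of $a$. If there are items between $a$ and $v$, the highest of them is the child immediately before $v$. Otherwise, $v$ is the first child.
\end{enumerate}
\end{lemma}
\begin{proof}
The items between $a$ and a rising child $v$ lie in the run of $v$, so they are higher than $a$ and lower than $v$. With the symmetric statement for falling children, this gives (i). Let $w$ be the highest of these items. Its run contains $a$ and is contained in the run of $v$, so $L(w)=a$. By (i), there is no child between $w$ and $v$.
\end{proof}

\begin{lemma}[Anchors and Triplets]\label{lem:triplets}
If $(a,b,p)$ is a triplet, then $\{a,p\}=\{L(b),R(b)\}$. Moreover, $b$ is the last child of $a$ in one of the two trees.
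\end{lemma}
\begin{proof}
Assume $b$ is a maximum. Its two runs are the components that merge at $b$, which gives the first claim. Say $a=L(b)$. A later child of $a$ in the left tree would be higher than $b$. Its run would contain $b$ and the right run of $b$, and hence $p$, which is lower than $a$. This is impossible.
\end{proof}

The two trees thus represent the augmented diagram with constant-time access. The point of $b$ is read from its anchors. The head of its arrow is found among the two last children of $p$, and it is the essential point if neither has a triplet that starts with $p$. Furthermore, whenever an anchor of an interior critical item changes, so does its triplet.

\subsection{Dictionary and Minor Edits.}

Two kinds of modification, which we call \emph{minor edits}, have almost no effect on the trees.

\begin{lemma}[Minor Edits]\label{lem:minor}
The anchors of all other items stay the same if we
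\begin{enumerate}
\item[(i)] insert or delete a non-critical item, or
\item[(ii)] exchange the positions of two neighbors such that no item has a value between theirs.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, consider the left anchor of a rising item $v$.

(i) Deleting a non-critical item $u\ne v$ leaves $v$ rising. If $u$ lies in the run of $v$, then so does its lower neighbor, so $u$ is not the anchor, and the run loses only $u$. If $u$ is the item immediately left of the run, then its left neighbor is higher still, so the run does not grow. In all other cases the run is unaffected. Insertion is the inverse.

(ii) The two neighbors compare in the same way with $v$. Hence $v$ stays rising, and its run consists of the same items as before.
\end{proof}

We keep all items in a doubly-linked list. The critical items, and a constant number of others during an operation, are \emph{stored} in the two trees and in a dictionary. By Lemma~\ref{lem:minor}(i), omitting the remaining items changes no anchor, so we ignore them from now on. Each stored item has its two anchors and its two doubly-linked lists of children, with pointers to both ends.

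The \emph{dictionary} is a 2-3 tree with the stored items at its leaves, ordered by position. Such a tree is built in $O(n)$ time and supports search, insertion, deletion, splitting, and joining in $O(\log n)$ worst-case time \cite[Chapter~4]{AHU74}. We let each node record the lowest and the highest item in its subtree, which does not affect these bounds. In $O(\log n)$ time we can then change a value, find the lowest or highest item in an interval, and find the nearest item on either side of a given item that is above or below a given level.

Two such queries yield $L(v)$. By Lemma~\ref{lem:children}(ii), a third yields the place of $v$ among its siblings. So if the items to its left are in place, we can \emph{plant} $v$ in the left tree in $O(\log n)$ time, and similarly for the right tree. A minor edit therefore takes $O(\log n)$ time: take the one or two items out of their parents' lists of children, update the dictionary, and plant those that are to remain.

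\subsection{Zigzags.}

Fix an item $x$. For $\tau>f(x)$, consider the component below $\tau$ that contains $x$. Let $A(\tau)$ be its lowest item at or left of $x$, and $B(\tau)$ its lowest item at or right of $x$.

The \emph{left zigzag} $z_0,z_1,\dots,z_r$ starts with $z_0=x$. It continues with $z_{i+1}=L(z_i)$ as long as this item exists and, for $i\ge1$, its value is outside the range spanned by $f(z_{i-1})$ and $f(z_i)$. The \emph{right zigzag} is the mirror image and describes $B$ in the same way as the left zigzag describes $A$.

\begin{lemma}[Zigzag]\label{lem:zigzag}
\leavevmode
\begin{enumerate}
\item[(i)] For $1\le i\le r$, the items $z_{i-1}$ and $z_i$ are, in some order, the lowest and the highest item from $z_i$ to $x$. For $i=r$, they are the lowest and the highest of all items up to $x$.
\item[(ii)] Call $z_i$ \emph{high} if it is higher than $z_{i-1}$. The function $A$ starts as the lower of $z_0$ and $z_1$, or as $x$ if $r=0$. It changes exactly when $\tau$ passes the value of a high item $z_i$ with $0<i<r$, namely from $z_{i-1}$ to $z_{i+1}$.
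\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first claim holds for $i=1$ by the definition of $L$. Assume it for $i$, and by symmetry let $z_i$ be the lowest item. If $z_i$ is the first item of the list, we are done. Otherwise, its left neighbor is in the run of $z_{i-1}$ or above $z_{i-1}$. So $z_i$ is falling, and $L(z_i)$ is the highest item in its run. If $L(z_i)$ is above $z_{i-1}$, then it is $z_{i+1}$, and the claim holds for $i+1$. If not, then $i=r$ and the run of $z_i$ lies below $z_{i-1}$. This run reaches the beginning of the list, because an item immediately left of it would be lower than $z_i=L(z_{i-1})$ and yet in the run of $z_{i-1}$. This proves the second claim.

(ii) By (i), high and low items alternate along the zigzag, the former increasing and the latter decreasing. Let $i$ be maximal such that $z_0,\dots,z_i$ are below $\tau$. The component contains all items from $z_i$ to $x$. If $i<r$, it does not contain $z_{i+1}$, so $A(\tau)=z_i$ by (i). If $i=r\ge1$, then $A(\tau)$ is the lower of $z_{r-1}$ and $z_r$, again by (i). The claim follows.
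\end{proof}

We call the changes of $A$ and $B$ their \emph{steps}.

\section{Algorithms}\label{sec:algorithms}

\subsection{Construction.}

We compute the left anchors of the maxima by the usual stack scan. Traverse the critical items from left to right, keeping on a stack the maxima that have not yet been exceeded. At a maximum $v$, pop all lower maxima and push $v$. The run of $v$ consists of its left neighbor, the popped maxima, and their runs. So $L(v)$ is the lowest among that neighbor and the left anchors of the popped maxima. Three symmetric scans give the other anchors. One more pass in each direction appends every item to its parent's list of children. Since an item is pushed at most once per scan, Lemma~\ref{lem:triplets} gives the first theorem.

\begin{theorem}[Time to Construct]\label{thm:construct}
After the $n$ critical items of a list of $m$ items have been found in $O(m)$ time, the data structures can be built and the augmented persistence diagram can be listed in $O(n)$ time. The space is $O(m)$.
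\end{theorem}

\subsection{Relinking.}

All updates use one routine. It concerns two lists $F$ and $G$ that share an item $x$, the \emph{pivot}, and agree to the right of $x$. Let $s$ be the value of $x$ in $F$. There are three cases.
\begin{description}
\item[\textsc{Cut}:] $F$ is the concatenation of $g$ and $h$, $G=h$, and $x$ is the first item of $h$.
\item[\textsc{Max}:] $G$ differs from $F$ only in that $x$ has value $t>s$, and $x$ is a maximum in both.
\item[\textsc{Min}:] $G$ differs from $F$ only in that $x$ has value $t<s$, and $x$ is a minimum in both.
\end{description}
Either list may be the \emph{old} one, whose trees we have, and the other is the \emph{new} one. In Case \textsc{Cut}, the trees of $g$ accompany those of $G$.

Left anchors to the left of $x$ do not change. We take $x$ out of its parent's list of children at the start and plant it at the end. It remains to treat the items to the right of $x$, if there are any. We describe a pass for the rising ones. The same pass for $-f$ treats the falling ones, and by Lemma~\ref{lem:children}(i) it modifies different lists of children. The mirror image of all this updates the right tree, with the last item of $g$ as the pivot in Case \textsc{Cut}.

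\runin{Which anchors change.}
Call a rising item $v$ to the right of $x$ \emph{exposed} if it is higher than all items strictly between $x$ and $v$. Any other rising item to the right of $x$ has the same run in both lists and keeps its anchor.

Let $N(\tau)$ be the component below $\tau$ that contains $x$ or its right neighbor, if there is one, and let $P(\tau)$ be its lowest item. A subscript indicates the list. The set $N(\tau)$ grows with $\tau$, and the run of an exposed item $v$ is $N(f(v))$. Hence
\[
  L(v)=P(f(v))\qquad\text{for every exposed item } v .
\]
Define $A$ and $B$ in $F$. For $\tau>s$, the item $P_F(\tau)$ is the lower of $A(\tau)$ and $B(\tau)$. The following table describes $G$ for $\tau$ in a band $W$ of levels.
\begin{center}\small
\begin{tabular}{lllll}
\toprule
case & $W$ & $N_G(\tau)$ & $P_G(\tau)$ & stopping condition\\
\midrule
\textsc{Cut} & $(s,\max h]$ & part of $N_F(\tau)$ in $h$ & $B(\tau)$ & $B(\tau)$ is below all of $g$\\
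\textsc{Max} & $(s,t]$ & part of $N_F(\tau)$ right of $x$ & $B(\tau)$ & none\\
\textsc{Min} & $(s,\infty)$ & $N_F(\tau)$ & $x$ if $P_F(\tau)$ is above $t$, & $P_F(\tau)$ is below $t$\\
 & & & else $P_F(\tau)$ & \\
\bottomrule
\end{tabular}
\end{center}
Exposed items with values outside $W$ keep their anchors. Below $s$, we have $N_F=N_G$ in Cases \textsc{Cut} and \textsc{Max}, and there is no exposed item in Case \textsc{Min}. Exposed items above $W$ exist only in Case \textsc{Max}, where again $N_F=N_G$, and $x$ is not the lowest item of this set. Also, once the stopping condition holds, $P_F=P_G$ from that level on.

We need one more observation.
\begin{quote}
$(*)$\quad Let $\sigma<\tau$ be in $W$ and $P_F(\tau)=P_G(\tau)=a$. Then $P_F(\sigma)=a$ iff $P_G(\sigma)=a$.
\end{quote}
Indeed, in either list, $a$ is the lowest item of $N(\tau)$, so $P(\sigma)=a$ iff $a\in N(\sigma)$. By the third column of the table, $a$ belongs to both $N_F(\sigma)$ and $N_G(\sigma)$ or to neither.

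\runin{The routine.}
\begin{description}
\item[\textsc{Step 1:} Sweep.] Follow the two zigzags of $x$ in $F$, merging the steps of $A$ and $B$ by increasing level. Stop at the top of $W$ or as soon as the stopping condition holds. The steps divide the swept levels into intervals, open at the bottom, on which $P_F$ and $P_G$ are constant. Let $J_1,\dots,J_q$ be those on which they differ, in increasing order. Write $a_i$ for the old and $a_i'$ for the new value of $P$ on $J_i$.
\item[\textsc{Step 2:} Detach.] For $i=q,\dots,1$: while $a_i$ has a last child whose value is in $J_i$, remove this child and push it on a stack, together with $i$.
\item[\textsc{Step 3:} Attach.] Empty the stack, making each popped item the last child of its $a_i'$.
\end{description}
Case \textsc{Max} needs one precaution. If some item to the right of $x$ is above $t$, let $w$ be the first. We cut $w$ and its later siblings off their list before Step~2 and put them back after Step~3, in constant time.

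\begin{lemma}[Relinking]\label{lem:relink}
The pass gives every rising item to the right of $x$ its new anchor and keeps the lists of children in order. It takes time $O(\log n+\ell+c)$, where $\ell$ is the number of steps passed in the sweep and $c$ is the number of anchors that change.
\end{lemma}
\begin{proof}
The items that must move are the exposed items with values in some $J_i$, and these must move from $a_i$ to $a_i'$.

Fix $i$ and $\sigma\in J_i$. In either list, let $v$ be a child of $a=P(\sigma)$ with $f(v)\ge\sigma$. The run of $v$ is the component below $f(v)$ that contains $a$, which is $N(f(v))$. So $v$ is exposed and $P(f(v))=a$. There are three possibilities.
\begin{itemize}
\item If $f(v)\in J_i$, then $v$ must move.
\item If $f(v)$ is in $W$ but above $J_i$, then $v$ must move too, since otherwise $(*)$ gives $a_i=a_i'$. So $f(v)\in J_j$ for some $j>i$.
\item If $f(v)$ is above $W$, then we are in Case \textsc{Max}, and $N(\sigma)\subseteq N(f(w))\subseteq N(f(v))$. Hence $L(w)=a$, and $v$ is $w$ or a later sibling, which has been set aside.
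\end{itemize}
Apply this to the old list. By downward induction, when Step~2 reaches $i$, all children of $a_i$ above $J_i$ are gone. By Lemma~\ref{lem:children}(i), Step~2 then removes exactly the exposed items with values in $J_i$, in decreasing order. Now apply it to the new list. Every child of $a_i'$ that neither moves nor is set aside lies below $J_i$. So Step~3, which appends in increasing order, puts each item in its proper place.

The dictionary provides $w$, $\max h$, $\min g$, and the two anchors of $x$ in $F$. The rest of the zigzags consists of left anchors of items left of $x$ and right anchors of items right of $x$. The operation changes none of these, so we read them from the trees. By Lemma~\ref{lem:zigzag}, the sweep takes constant time per step. Steps~2 and 3 take time $O(q+c)$, and $q\le\ell+1$.
\end{proof}

\subsection{Local Maintenance.}

To \emph{adjust} the value of $x$, we first store $x$ and its neighbors in the full list by minor edits, unless they are stored already. No other item can become critical. The values of the neighbors divide the motion of $x$ into at most three pieces.
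\begin{itemize}
\item On a piece where $x$ is a maximum or a minimum, we relink. Here $F$ is the list in which the value of $x$ is less extreme.
\item On a piece where $x$ is non-critical, we delete $x$ and reinsert it by minor edits.
\item When $x$ passes a neighbor, the effect on the order of the values is that of exchanging the values of these two items. So we exchange their nodes by a minor edit and let each node represent the other item. This covers slides, cancellations, anti-cancellations, and changes of type at an endpoint.
\end{itemize}
At the end, we remove the stored items that are non-critical.

To \emph{insert} an item between two others, we add it as a non-critical item and adjust its value. To insert it at an end, we add it as a non-critical item next to the endpoint, with an infinitesimally different value, exchange the two by a minor edit, and adjust. To \emph{delete} an item, we reverse these steps.

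\begin{theorem}[Time to Adjust]\label{thm:adjust}
Adjusting the value of an item, inserting an item, and deleting an item take worst-case time $O(\log n+k)$, where $k$ is the accumulated change of the augmented persistence diagram.
\end{theorem}
\begin{proof}
We perform a constant number of minor edits and relinking passes, so it suffices to show that $c$ and $\ell$ are $O(k+1)$ in each pass. All but a constant number of stored items are interior critical items throughout a piece. If the anchor of such an item differs at the two ends of the piece, then its triplet changes along the way. This bounds $c$.

To bound $\ell$, it suffices by symmetry to count the steps of $A$. Suppose the sweep passes the step at $z_i$, with $i\ge2$. In Case \textsc{Max}, the value of $z_i$ is between $s$ and $t$, and we set $j=i$. In Case \textsc{Min}, the item $z_{i-1}$ is below $s$, and it is above $t$ because the sweep has not stopped; we set $j=i-1$. Either way, $0<j<r$ and the moving value passes that of $z_j$.

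At this moment, $L(x)$ switches between $z_{j-1}$ and $z_{j+1}$, by Lemma~\ref{lem:zigzag}(ii) applied to $f$ or $-f$. If $x$ is interior, its triplet changes. If $x$ is the last item, then by Lemma~\ref{lem:zigzag}(i) the anchor $R(z_{j+1})$ switches between $z_j$ and $x$. This changes the triplet of $z_{j+1}$, unless $z_{j+1}$ is the first item, which happens for at most one step. Different steps give different moments, so $\ell=O(k+1)$.
\end{proof}

\subsection{Topological Maintenance.}

To \emph{cut} a list into $g$ and $h$, we store the last item of $g$ and the first item of $h$, relink in Case \textsc{Cut}, and split the dictionary and the linked list. To \emph{concatenate}, we join the dictionaries and the linked lists, relink, and remove the items at the seam that have become non-critical. The next lemma pays for the sweep.

\begin{lemma}[Crossing Anchors]\label{lem:crossing}
Let $y_0,\dots,y_r$ be the right zigzag of $x$, and let $0<i<r$. If some item to the left of $x$ has a value outside the range spanned by $f(y_{i-1})$ and $f(y_i)$, then $L(y_i)$ or $L(y_{i+1})$ lies to the left of $x$.
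\end{lemma}
\begin{proof}
By symmetry, let $y_i$ be high. Let $u$ be the nearest such item to the left of $x$. By its choice and Lemma~\ref{lem:zigzag}(i), all items between $u$ and $y_i$ have values in the range.

If $u$ is below the range, then it lies in the left run of $y_i$ and is lower than all items between them. So $L(y_i)$ is $u$ or further left. If $u$ is above the range, then all items between $u$ and $y_{i+1}$ are higher than $y_{i+1}$ and lower than $u$, again by Lemma~\ref{lem:zigzag}(i). So $L(y_{i+1})$ is $u$ or further left.
\end{proof}

\begin{theorem}[Time to Cut and Concatenate]\label{thm:cut}
Let $F$ be the concatenation of $g$ and $h$. Cutting $F$ into $g$ and $h$, and concatenating $g$ and $h$ into $F$, take worst-case time $O(\log n+k)$. Here $k$ is the size of the symmetric difference between the augmented persistence diagram of $F$ and the disjoint union of those of $g$ and $h$.
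\end{theorem}
\begin{proof}
Apart from the four endpoints of $g$ and $h$, every stored item is an interior critical item before and after the operation. If one of its anchors changes, so does its triplet. Hence only $O(k+1)$ anchors change in the two trees together. By Lemma~\ref{lem:relink}, it remains to charge the steps of each sweep to changing anchors.

Suppose the sweep passes the step of $B$ at $y_i$. Since it has not stopped, $g$ has an item lower than $y_{i-1}$. By Lemma~\ref{lem:crossing}, one of the items $y_i,y_{i+1}$ of $h$ has its left anchor in $g$ when regarded as an item of $F$. This anchor changes.

Suppose the sweep passes the step of $A$ at $z_i$. Then $s<f(z_i)<\max h$, so some item to the right of $x$ is higher than $z_i$. By the mirror image of Lemma~\ref{lem:crossing}, one of the items $z_i,z_{i+1}$ of $g$ has its right anchor in $h$ when regarded as an item of $F$. This anchor changes.

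Steps occur only at every other item of a zigzag, so different steps are charged to different anchors. Thus $\ell=O(k+1)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The dictionary can find any single anchor in logarithmic time. We use it only for a constant number of items per operation, which is enough to eliminate the special cases and the term $k'$. Every other anchor is repaired in constant time by comparing two step functions.

Like the corresponding theorem in \cite{CEHO24}, Theorem~\ref{thm:adjust} is stated in terms of the accumulated change. Our proof needs this only to pay for the sweep, since each pass moves just those items whose old and new anchors differ. Can a value be adjusted in time $O(\log n+k)$ if $k$ counts only the difference between the first and the last diagram?

\end{document}
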